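\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\KV}{K_0(\operatorname{Var}_{\CC})}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\OH}{O_{\mathrm{Hodge}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
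\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FM}{FM}

\title[L-equivalence and the lattice of Hodge morphisms]{L-equivalence of cubic fourfolds\\ and the lattice of Hodge morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give simpler proofs of the theorems of Meinsma and Moschetti on $\LL$-equivalence of cubic fourfolds. If two cubic fourfolds, or their Fano varieties of lines, are $\LL$-equivalent, then the Hodge morphisms between their middle cohomology groups form a positive-definite lattice whose rank and discriminant depend only on the first cubic. Finiteness of $\LL$-equivalence classes then follows from Hermite's inequality, which replaces the theorems of Jordan--Zassenhaus, Zarhin and Dirichlet. The same lemma gives the implications from $\LL$-equivalence to Fourier--Mukai partnership, with no restriction on the rank of the transcendental lattice. We also include a short proof of the counting formula for Fourier--Mukai partners.
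\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\KV$ be the Grothendieck ring of complex varieties. It has a generator $[V]$ for each variety $V$ and a relation $[V]=[Z]+[V\setminus Z]$ for each closed subvariety $Z\subset V$, and its multiplication comes from the Cartesian product. Borisov's discovery that $\LL\coloneqq[\Aff^1]$ is a zero-divisor \cite{Bor18} led to the following notion.

\begin{definition}[\cite{KS18}]
We call varieties $V$ and $W$ \textit{$\LL$-equivalent}, and write $V\sim_\LL W$, when $[V]$ and $[W]$ have the same image in $\KV[\LL^{-1}]$.
\end{definition}

Efimov \cite{Efi18} studied this relation through integral Hodge structures, and showed that a K3 surface is $\LL$-equivalent to only finitely many others. Meinsma \cite{Mei24} brought the intersection form into this approach. The case of smooth cubic fourfolds was then taken up by Meinsma and Moschetti \cite{MM25} and, independently, by Billi and Li Bassi \cite{BB25}. In this paper, we reprove the three theorems stated in the introduction of \cite{MM25}.

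For a cubic fourfold $X$, let $F(X)$ be its Fano variety of lines, $T(X)$ its transcendental lattice, and $\mathcal{A}_X\coloneqq\langle\mathcal{O}_X,\mathcal{O}_X(1),\mathcal{O}_X(2)\rangle^\perp\subset\Db(X)$ its Kuznetsov component. A \textit{Fourier--Mukai partner} of $X$ is a cubic fourfold $Y$ with $\mathcal{A}_Y\simeq\mathcal{A}_X$, and $\FM(X)$ is the set of their isomorphism classes. Throughout, $\Hom$ and $\End$ refer to morphisms of Hodge structures.

\begin{definition}[\cite{MM25}]\label{def:DT}
We say that $X$ \textit{satisfies Derived Torelli} when its Fourier--Mukai partners are exactly the cubic fourfolds $Y$ for which $T(Y)$ is Hodge isometric to $T(X)$.
\end{definition}

As in \cite{MM25}, we consider six relations between cubic fourfolds $X$ and $Y$:
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\textbf{BE}: & $X$ is birational to $Y$, & \textbf{BF}: & $F(X)$ is birational to $F(Y)$,\\
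\textbf{FM}: & $\mathcal{A}_X\simeq\mathcal{A}_Y$, & \textbf{DF}: & $\Db(F(X))\simeq\Db(F(Y))$,\\
\textbf{LE}: & $X\sim_\LL Y$, & \textbf{LF}: & $F(X)\sim_\LL F(Y)$.
\end{tabular}
\end{center}
The main theorem, \cite[Theorem 1.9]{MM25}, compares them.

\begin{theorem}[See Section \ref{sec:implications}]\label{thm:main}
Let $X$ and $Y$ be cubic fourfolds.
\begin{enumerate}
\item Each of $\mathbf{LE}$ and $\mathbf{BF}$ implies $\mathbf{LF}$.
\item If $X$ satisfies Derived Torelli and $\End(T(X))=\Z$, then each of $\mathbf{LE}$ and $\mathbf{LF}$ implies both $\mathbf{FM}$ and $\mathbf{DF}$.
\item In general, $\mathbf{BE}$ does not imply $\mathbf{LE}$.
\end{enumerate}
\end{theorem}

Part (3) comes from a finiteness theorem. For $\mathbf{LE}$ this is \cite[Theorem 1.10]{MM25}; our proof also covers the weaker relation $\mathbf{LF}$.

\begin{theorem}[Theorem \ref{thm:finite}]\label{thm:finite intro}
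Fix a cubic fourfold $X$. Up to isomorphism, only finitely many cubic fourfolds $Y$ satisfy $\mathbf{LE}$ or $\mathbf{LF}$.
\end{theorem}

The third result is the counting formula \cite[Theorem 1.8]{MM25}. Its notation is explained in Section \ref{sec:counting}.

\begin{theorem}[See Section \ref{sec:counting}]\label{thm:counting}
Suppose that $X$ satisfies Derived Torelli and that $3\nmid\disc(T(X))$, and let $N$ be the primitive algebraic lattice of $X$. Then
\[
\#\FM(X)=\sum_{N'\in\mathcal{H}(N)}\bigl|O(N')\backslash O(A_{T(X)})/\OH(T(X))\bigr|.
\]
\end{theorem}

Our proofs differ from those of \cite{MM25} in three places.

The first and most important is finiteness. In \cite{MM25}, the Hodge structure on $H^4(Y,\Z)$ is bounded by \cite[Theorem 2.7]{Efi18}, which rests on the Krull--Schmidt and Jordan--Zassenhaus theorems. The intersection form is then bounded by a second argument, which uses Zarhin's theorem on Hodge structures of K3 type and Dirichlet's unit theorem. We bound both at once. The group $\Hom(H^4(X,\Z),H^4(Y,\Z))$, with the form $\tr(g^*f)$, is a positive-definite lattice whose rank and discriminant do not depend on $Y$. It therefore has a basis $f_1,\dots,f_r$ of bounded length, and the matrix $(f_j^*f_i)$ determines $H^4(Y,\Z)$ together with its form.

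Second, the hypothesis $\mathbf{LF}$ receives a separate treatment in \cite{MM25}, through the embedding of $H^2(F(X),\Z)$ in the Mukai lattice and the theory of coarseness. The Abel--Jacobi isomorphism makes this unnecessary, because it shows that $\mathbf{LE}$ and $\mathbf{LF}$ have the same Hodge-theoretic consequence. Moreover, the proofs of part (2) in \cite[\S5]{MM25} assume $\rk T(X)\neq4$ in order to fix a sign. Here the sign is fixed by the positivity of the trace form, so part (2) is obtained in every rank.

Third, for $\mathbf{BF}\Rightarrow\mathbf{LF}$ we keep Shinder's idea, recorded in \cite{MM25}, of using Huybrechts' deformations, but we replace the motivic volume of \cite{NS19} by a single identity for blow-ups. This gives the $\LL$-equivalence asserted in Theorem \ref{thm:main}. The motivic volume gives equality even before inverting $\LL$, which the theorem does not require.

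Several ideas are borrowed. The passage to stable isomorphism of Hodge structures is Efimov's, and the use of the gluing group to compare discriminants is Meinsma's. The discriminant of the trace pairing between $\Hom(A,B)$ and $\Hom(B,A)$ was combined with the geometry of numbers by Masser and W\"ustholz \cite{MW95}, for abelian varieties $A$ and $B$. The map $\partial$ of Lemma \ref{lem:boundary} is an ungraded version of Burke's projection $\pi_2$, which he used to show that the boundary of a compactification has a well-defined class \cite{Bur25}. The proof of $\mathbf{LE}\Rightarrow\mathbf{LF}$ is in substance that of \cite{MM25,BB25}, and, like \cite{MM25}, we quote $\mathbf{FM}\Rightarrow\mathbf{DF}$ from \cite{KS25}. For Theorem \ref{thm:counting} we use the standard gluing method of \cite{HLOY04,MM25}, and only shorten it.

Finally, Guo and Zhang \cite{GZ26} have recently proved a derived Torelli theorem for Kuznetsov components, and according to \cite[Proposition 5]{Rep26} the condition of Definition \ref{def:DT} always holds. We do not use these results.

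\section{Preliminaries}

\subsection{Lattice theory}
A \textit{lattice} $L$ is a free $\Z$-module of finite rank with a non-degenerate symmetric form $(-,-)$ taking values in $\Z$. Its discriminant group is $A_L\coloneqq L^\vee/L$, and $\disc(L)\coloneqq|A_L|$. For $0\neq v\in L$, the positive generator of the ideal $(v,L)$ is denoted $\dv_L(v)$.

\begin{theorem}[Hermite's inequality, {\cite[Theorem 2.2.1]{Mar03}}]\label{thm:hermite}
A positive-definite lattice $L$ of rank $r$ has a basis $e_1,\dots,e_r$ with
\[
\prod_{i=1}^r(e_i,e_i)\leq(4/3)^{r(r-1)/2}\disc(L).
\]
\end{theorem}

The rest of this subsection is needed only for the counting formula. If $L$ is even, then $A_L$ carries a quadratic form with values in $\Q/2\Z$. The \textit{genus} $\mathcal{G}(L)$ consists of the isometry classes of even lattices with the same signature and discriminant form as $L$.

\begin{lemma}[{\cite[\S\S1.4, 1.5]{Nik80}}]\label{lem:gluing}
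Let $T$ and $N$ be even lattices. Via $\Gamma\coloneqq P/(T\oplus N)$, the even finite-index overlattices $P$ of $T\oplus N$ in which $T$ and $N$ are primitive correspond bijectively to the isotropic subgroups $\Gamma\subset A_T\oplus A_N$ that project injectively to both summands. We have $A_P\simeq\Gamma^\perp/\Gamma$. An element of $O(T)\times O(N)$ extends to an isometry between two such overlattices exactly when it maps one subgroup onto the other.
\end{lemma}

The lattice $\Lambda\coloneqq E_8^{\oplus2}\oplus U^{\oplus2}\oplus A_2$ has signature $(20,2)$ and discriminant $3$. It is the only member of its genus by \cite[Corollary 1.13.3]{Nik80}.

\subsection{Hodge lattices and cubic fourfolds}\label{sec:cubics}
Our Hodge structures are pure, integral and torsion-free. By a \textit{Hodge lattice} we mean a polarised Hodge structure $H$ of weight $4$. Thus $H$ is a lattice, its form is a morphism $H\otimes H\to\Z(-4)$, and $(x,Cy)$ is a Euclidean inner product on $H_\R$. Here $C$ is the Weil operator, which acts on $H^{p,q}$ by $i^{p-q}$. In particular, the Hodge classes $A(H)\coloneqq H\cap H^{2,2}$ form a positive-definite lattice.

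Let $H$ and $H'$ be Hodge lattices. Any $f\in\Hom(H,H')$ has an adjoint $f^*\colon H'_\Q\to H_\Q$, defined by $(fx,y)=(x,f^*y)$. It is a morphism of rational Hodge structures, and it maps $H'$ into $H$ if $H$ is unimodular. Since $f^*$ commutes with $C$, it is also the adjoint of $f$ for the Euclidean inner products. Hence the \textit{trace form}
\[
\langle f,g\rangle\coloneqq\tr(g^*f),\qquad f,g\in\Hom(H,H'),
\]
is the usual Hilbert--Schmidt inner product. It is therefore symmetric and positive definite, and its norm satisfies
\begin{equation}\label{eq:submult}
\|g^*f\|\leq\|g\|\cdot\|f\|.
\end{equation}
When $H$ is unimodular, the trace form is integral, so $\Hom(H,H')$ and $\End(H)$ are positive-definite lattices.

For background on cubic fourfolds we refer to \cite{Huy23}. If $X$ is a cubic fourfold, we write $H_X\coloneqq H^4(X,\Z)$. By the Hodge--Riemann relations, the intersection form is positive definite on the real part of $H^{2,2}(X)$ and negative definite on the real part of $H^{3,1}(X)\oplus H^{1,3}(X)$. These have dimensions $21$ and $2$, and $H^{4,0}(X)=0$. So $H_X$ is a Hodge lattice, unimodular by Poincar\'e duality. The square $h^2$ of the hyperplane class is a Hodge class with $(h^2,h^2)=3$. We put
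\[
H_{X,\prim}\coloneqq(h^2)^\perp,\qquad T(X)\coloneqq A(H_X)^\perp,
\]
and call $A(H_{X,\prim})$ the \textit{primitive algebraic lattice}.

\begin{theorem}[\cite{Voi86,Loo09,Laz10}]\label{thm:torelli}
\leavevmode
\begin{enumerate}
\item A cubic fourfold $X$ is determined up to isomorphism by the Hodge lattice $H_{X,\prim}$.
\item A Hodge lattice $P$ with $h^{4,0}=0$ and $h^{3,1}=1$ arises in this way if and only if it is isometric to $\Lambda$ and no $v\in A(P)$ has $v^2=2$, or has $v^2=6$ and $3\mid\dv_P(v)$.
\end{enumerate}
\end{theorem}

The Fano variety $F(X)$ is a projective hyperk\"ahler fourfold \cite{BD85}. We need three facts about it.

\begin{theorem}\label{thm:fano}
Let $X$ be a cubic fourfold.
\begin{enumerate}
\item \cite[Proposition 4]{BD85} The Abel--Jacobi map is an isomorphism of integral Hodge structures $H_X\simeq H^2(F(X),\Z)(-1)$.
\item \cite[Theorem 5.1]{GS14} We have $\LL^2[F(X)]=[\Sym^2X]-(1+\LL^4)[X]$ in $\KV$.
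\item \cite[Theorem A]{KS25} We have $\Db(F(X))\simeq\Sym^2\mathcal{A}_X$. In particular, $\mathbf{FM}$ implies $\mathbf{DF}$.
\end{enumerate}
\end{theorem}

The isomorphism in (1) concerns the full cohomology groups, of rank $23$, and $(-1)$ is a Tate twist. It is not an isometry, and we do not need it to be one.

\subsection{Hodge realisation}
Bittner's theorem \cite[Theorem 3.1 and Remark 3.2]{Bit04} presents the group $\KV$ by the classes of smooth connected projective varieties $V$, subject to the relations
\begin{equation}\label{eq:bittner}
[\widetilde V]-[E]=[V]-[Z].
\end{equation}
Here $Z\subsetneq V$ is smooth, closed and connected, $\widetilde V$ is the blow-up of $V$ along $Z$, and $E$ is the exceptional divisor.

\begin{definition}
Hodge structures $H$ and $H'$ of the same weight are \textit{stably isomorphic}, written $H\approx H'$, if $H\oplus K\simeq H'\oplus K$ for some Hodge structure $K$. Bilinear forms play no role in this definition.
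\end{definition}

\begin{lemma}[{\cite[\S3]{Efi18}}]\label{lem:realisation}
If $V$ and $W$ are smooth, projective and $\LL$-equivalent, then $H^k(V,\Z)/\mathrm{tors}\approx H^k(W,\Z)/\mathrm{tors}$ for all $k$.
\end{lemma}
\begin{proof}
Let $G_k$ be the group completion of the monoid of isomorphism classes of weight $k$ Hodge structures under direct sum. Equality in $G_k$ is stable isomorphism. By the formulas for the cohomology of a blow-up and of a projective bundle, $V\mapsto H^k(V,\Z)/\mathrm{tors}$ respects \eqref{eq:bittner}, so it defines a homomorphism $\rho_k\colon\KV\to G_k$. From $\LL[V]=[V\times\PP^1]-[V]$ we get $\rho_{k+2}(\LL a)=\rho_k(a)(-1)$ for all $a$. The Tate twist is invertible, so $\LL^na=0$ forces $\rho_k(a)=0$.
\end{proof}

Taking $k=4$ for the cubics, or taking $k=2$ for their Fano varieties and using Theorem \ref{thm:fano}(1), we obtain:

\begin{corollary}\label{cor:stable}
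Each of $\mathbf{LE}$ and $\mathbf{LF}$ implies $H_X\approx H_Y$.
\end{corollary}

\section{Counting Fourier--Mukai partners}\label{sec:counting}

This section is independent of Section \ref{sec:implications}. Let $X$ and $N$ be as in Theorem \ref{thm:counting}, and put $T\coloneqq T(X)$. The set $\mathcal{H}(N)$ consists of those $N'\in\mathcal{G}(N)$ in which no vector $v$ has $v^2=2$, or has $v^2=6$ and $3\mid\dv_{N'}(v)$. Write $B_{N'}$ for the prime-to-$3$ part of $A_{N'}$. We will see that $B_{N'}$ is anti-isometric to $A_T$ for $N'\in\mathcal{G}(N)$. The choice of an anti-isometry gives a homomorphism $O(N')\to O(B_{N'})\simeq O(A_T)$, which defines the left action in the formula. The group $\OH(T)$ of Hodge isometries acts on the right.

\begin{proof}[Proof of Theorem \ref{thm:counting}]
Let $\mathcal{P}$ be the set of Hodge isometry classes of Hodge lattices $P$ that are isometric to $\Lambda$ and for which $A(P)^\perp$ is Hodge isometric to $T$. By Derived Torelli and Theorem \ref{thm:torelli}, we may identify $\FM(X)$ with the set of $P\in\mathcal{P}$ that satisfy the condition on $A(P)$ in Theorem \ref{thm:torelli}(2).

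Take $P\in\mathcal{P}$, put $N'\coloneqq A(P)$, and identify $A(P)^\perp$ with $T$. The group $\Gamma=P/(T\oplus N')$ embeds in $A_T$, so its order is prime to $3$. The isometry $\Gamma^\perp/\Gamma\simeq A_\Lambda$ therefore shows that the $3$-part of $A_{N'}$ is $A_\Lambda$, and that $|\Gamma|^2=|A_T|\cdot|B_{N'}|$. As $\Gamma$ embeds in both $A_T$ and $B_{N'}$, it is the graph of an anti-isometry
\[
\gamma\colon A_T\xrightarrow{\ \sim\ }B_{N'}.
\]
Thus $T$ determines the discriminant form of $N'$ as well as its signature. This applies in particular to $P=H_{X,\prim}$, so $N'\in\mathcal{G}(N)$. Since $[P:T\oplus N']$ is prime to $3$, a vector $v\in N'$ has $3\mid\dv_P(v)$ if and only if $3\mid\dv_{N'}(v)$. Hence $P$ lies in $\FM(X)$ if and only if $N'\in\mathcal{H}(N)$.

Conversely, take $N'\in\mathcal{G}(N)$ and any anti-isometry $\gamma\colon A_T\to B_{N'}$. By Lemma \ref{lem:gluing}, its graph defines an even overlattice $P$ of $T\oplus N'$ with signature $(20,2)$ and discriminant form $A_\Lambda$, so $P\simeq\Lambda$. Declaring $N'$ to be of type $(2,2)$ makes $P$ an element of $\mathcal{P}$ with $A(P)=N'$.

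A Hodge isometry preserves the Hodge classes and their orthogonal complement. So, by Lemma \ref{lem:gluing} again, two anti-isometries $A_T\to B_{N'}$ give the same element of $\mathcal{P}$ if and only if they lie in one orbit of $O(N')\times\OH(T)$. These anti-isometries form a torsor under $O(A_T)$, so the orbits are the double cosets in the statement. Summing over $N'\in\mathcal{H}(N)$ gives the formula.
\end{proof}

\section{Implications of \texorpdfstring{$\LL$}{L}-equivalence}\label{sec:implications}

\subsection{The lattice of Hodge morphisms}
We cannot cancel $K$ from an isomorphism $H\oplus K\simeq H'\oplus K$, but we can do so after passing to abelian groups.

\begin{lemma}\label{lem:key}
Suppose that $H\approx H'$. Then $\Phi(H)\simeq\Phi(H')$ for every additive functor $\Phi$ from Hodge structures to finitely generated abelian groups. In particular:
\begin{enumerate}
\item We have $\rk H'=\rk H$ and $\rk\Hom(H,H')=\rk\End(H)$.
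\item The images of the morphisms $H\to H'$ generate $H'$.
\item If $H$ and $H'$ are unimodular Hodge lattices, then the trace forms on $\Hom(H,H')$ and $\End(H)$ have the same discriminant.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\Phi(H)\oplus\Phi(K)\simeq\Phi(H')\oplus\Phi(K)$ for some $K$, and the structure theorem for finitely generated abelian groups allows us to cancel $\Phi(K)$. We now apply this to functors of a variable Hodge structure $M$, keeping $H$ fixed.

For (1), take the underlying group of $M$, and $\Hom(H,M)$.

For (2), take the cokernel of the evaluation map $\Hom(H,M)\otimes H\to M$. It vanishes for $M=H$, hence also for $M=H'$.

For (3), take
\[
\Phi(M)\coloneqq\coker\Bigl(\Hom(H,M)\longrightarrow\Hom(M,H)^\vee,\quad f\longmapsto\bigl(u\mapsto\tr(uf)\bigr)\Bigr).
\]
As in (2), this is the cokernel of a natural transformation of additive functors, so it is additive. If $M$ is a unimodular Hodge lattice, then $g\mapsto g^*$ identifies $\Hom(H,M)$ with $\Hom(M,H)$, and the displayed map becomes $f\mapsto\langle f,-\rangle$. So $\Phi(M)$ is the discriminant group of the lattice $\Hom(H,M)$. Now compare $M=H$ with $M=H'$.
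\end{proof}

Part (2) also follows from \cite[Lemma 2.2]{Efi18}, which is proved there by the Krull--Schmidt theorem modulo each prime.

\begin{proposition}\label{prop:finite}
Let $H$ be a unimodular Hodge lattice. Up to Hodge isometry, there are only finitely many unimodular Hodge lattices $H'$ with $H'\approx H$.
\end{proposition}
\begin{proof}
Put $r\coloneqq\rk\End(H)$ and $c\coloneqq(4/3)^{r(r-1)/2}\disc(\End(H))$. By Lemma \ref{lem:key}(1),(3) and Theorem \ref{thm:hermite}, the lattice $\Hom(H,H')$ has a basis $f_1,\dots,f_r$ with $\prod_i\|f_i\|^2\leq c$. Each factor is a positive integer, so $\|f_i\|^2\leq c$ for all $i$. By \eqref{eq:submult}, the elements
\[
a_{ij}\coloneqq f_j^*f_i\in\End(H)
\]
satisfy $\|a_{ij}\|\leq c$. The positive-definite lattice $\End(H)$ and the constant $c$ do not depend on $H'$. Hence only finitely many matrices $(a_{ij})$ occur.

It remains to recover $H'$ from $(a_{ij})$. By Lemma \ref{lem:key}(2), the morphism
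\[
\varphi\colon H^{\oplus r}\longrightarrow H',\qquad(x_1,\dots,x_r)\longmapsto\sum_if_i(x_i)
\]
is surjective. The form of $H'$ pulls back along $\varphi$ to
\[
\beta(x,y)=\sum_{i,j}(a_{ij}x_i,y_j).
\]
Since $\varphi$ is surjective and $H'$ is non-degenerate, the kernel of $\varphi$ is the radical of $\beta$. So $H'$ is Hodge isometric to $H^{\oplus r}/\operatorname{rad}(\beta)$ with the form $\beta$, and this depends only on $H$ and $(a_{ij})$.
\end{proof}

\begin{theorem}\label{thm:finite}
Fix a cubic fourfold $X$. Up to isomorphism, only finitely many cubic fourfolds $Y$ have $H_Y\approx H_X$. In particular, only finitely many satisfy $\mathbf{LE}$ or $\mathbf{LF}$.
\end{theorem}
\begin{proof}
Proposition \ref{prop:finite} leaves finitely many possibilities for the Hodge lattice $H_Y$. In each of them, $h^2$ is one of the finitely many vectors of square $3$ in the positive-definite lattice $A(H_Y)$. Its orthogonal complement determines $Y$, by Theorem \ref{thm:torelli}(1). The last assertion follows from Corollary \ref{cor:stable}.
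\end{proof}

\begin{remark}
The proof is effective. A positive-definite lattice of rank $m$ has at most $(2R+1)^m$ vectors of length at most $R$, because the open balls of radius $1/2$ around them are disjoint. With $r$ and $c$ computed from $H=H_X$, the number of cubic fourfolds $Y$ in Theorem \ref{thm:finite} is therefore at most $5^{21}(2c+1)^{r^3}$.
\end{remark}

We next apply Lemma \ref{lem:key} to transcendental lattices. For $\LL$-equivalent cubics with $\rk T(X)\neq4$, the following statement is in \cite{BB25,MM25}.

\begin{proposition}\label{prop:isometry}
If $H_X\approx H_Y$ and $\End(T(X))=\Z$, then $T(X)$ and $T(Y)$ are Hodge isometric.
\end{proposition}
\begin{proof}
For a Hodge structure $M$ of weight $4$, put $A(M)\coloneqq M\cap M^{2,2}$, and let $T(M)$ be the intersection of the kernels of all morphisms $M\to\Z(-2)$. Both are additive functors of $M$. If $M$ is a unimodular Hodge lattice, these morphisms are the pairings with Hodge classes, so $T(M)=A(M)^\perp$. In that case the map $M\to T(M)^\vee$ is surjective with kernel $A(M)$, so the group $M/(A(M)+T(M))$ has order $\disc(T(M))$. Additivity of $T$, and Lemma \ref{lem:key} applied to this quotient, give
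\[
T(X)\approx T(Y),\qquad\disc(T(X))=\disc(T(Y)).
\]

By Lemma \ref{lem:key}(1), the two lattices have the same rank $n$, and $\Hom(T(X),T(Y))$ is generated by a single morphism $f$. By Lemma \ref{lem:key}(2), $f$ is surjective, hence bijective. Now $f^*f\in\End(T(X))\otimes\Q$ is a scalar $\lambda$, so that $(fx,fy)=\lambda(x,y)$. Comparing discriminants gives $|\lambda|^n=1$, while $n\lambda=\|f\|^2>0$. Thus $\lambda=1$, and $f$ is a Hodge isometry.
\end{proof}

\subsection{Fano varieties of lines}
The next argument follows \cite{MM25,BB25}, who quote the step on symmetric squares from \cite{Oka21}; see also \cite[Lemma 4.4]{Got01}.

\begin{proposition}\label{prop:LE LF}
The relation $\mathbf{LE}$ implies $\mathbf{LF}$.
\end{proposition}
\begin{proof}
Let $V$ be quasi-projective, and let $Z\subset V$ be closed with complement $U$. Then $[\Sym^2V]=[\Sym^2Z]+[Z][U]+[\Sym^2U]$. So $V\mapsto1+[V]t+[\Sym^2V]t^2$ defines a homomorphism from $\KV$ to the unit group of $\KV[t]/(t^3)$. In particular, $[\Sym^2V]$ depends only on $[V]$.

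The map $\Sym^2(V\times\Aff^1)\to\Sym^2V$ is a vector bundle of rank $2$ away from the diagonal, and the preimage of the diagonal is $V\times\Sym^2\Aff^1\simeq V\times\Aff^2$. Hence $[\Sym^2(V\times\Aff^1)]=\LL^2[\Sym^2V]$. It follows that $[X\times\Aff^n]=[Y\times\Aff^n]$ implies $\LL^{2n}[\Sym^2X]=\LL^{2n}[\Sym^2Y]$, and we conclude by Theorem \ref{thm:fano}(2).
\end{proof}

The deformations that relate birational hyperk\"ahler manifolds need not be projective, so we allow algebraic spaces, always separated and of finite type over $\CC$. Such a space has a stratification by varieties, and hence a class in $\KV$. By Moishezon's theorem \cite{Moi67} (see also \cite[Theorem 7.3]{Art70}), a smooth connected proper algebraic space becomes projective after finitely many blow-ups along smooth connected centres.

For $k\in\Z$, let $p_k$ be the value of the Laurent polynomial $(t^k-1)/(t-1)$ at $t=\LL$. Thus $p_0=0$, $p_k=[\PP^{k-1}]$ for $k\geq1$, and $p_{k+m}=p_k+\LL^kp_m$.

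\begin{lemma}[cf.\ \cite{Bur25}]\label{lem:boundary}
Fix an integer $d$. There is an additive map $\partial\colon\KV\to\KV[\LL^{-1}]$ such that
\[
\partial[V]=p_{d-\dim V}\cdot[V]
\]
for every smooth connected proper algebraic space $V$.
\end{lemma}
\begin{proof}
Let $\dim V=d-k$, and blow up a smooth connected centre $Z\subset V$ of codimension $m$. With the notation of \eqref{eq:bittner} we have $[E]=p_m[Z]$, and so
\[
p_k[\widetilde V]-p_{k+1}[E]=p_k\bigl([V]-[Z]\bigr)-\LL^kp_m[Z]=p_k[V]-p_{k+m}[Z].
\]
This says that the proposed formula respects \eqref{eq:bittner}. By Bittner's theorem, there is an additive map $\partial$ given by this formula on projective $V$. The same identity shows that the formula holds for $V$ whenever it holds for $\widetilde V$, $E$ and $Z$. The general case follows by induction on $\dim V$ and on the number of blow-ups in Moishezon's theorem.
\end{proof}

\begin{proposition}\label{prop:BF LF}
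Birational projective hyperk\"ahler manifolds $W$ and $W'$ are $\LL$-equivalent. In particular, $\mathbf{BF}$ implies $\mathbf{LF}$.
\end{proposition}
\begin{proof}
We use \cite[Theorem 4.6]{Huy99} in the algebraic form given by \cite[Proposition 2.1 and its proof]{Rie14}. It provides a smooth connected curve $S$, a point $0\in S$, a smooth projective family $\mathcal{W}\to S$ with $\mathcal{W}_0=W$, and a smooth proper family of algebraic spaces $\mathcal{W}'\to S$ with $\mathcal{W}'_0=W'$, such that the two families are isomorphic over $S\setminus\{0\}$.

Let $\overline S$ be the smooth completion of $S$. By resolution of singularities, $\mathcal{W}\to S$ extends to a morphism $V\to\overline S$ with $V$ a smooth connected projective variety. Glue $V\setminus W$ to $\mathcal{W}'$ over $S\setminus\{0\}$. The resulting smooth connected algebraic space $V'$ is proper over both $S$ and $\overline S\setminus\{0\}$, hence proper. By construction,
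\[
[V]-[W]=[V']-[W'].
\]
Apply $\partial$ with $d=\dim V$. Since $p_0=0$ and $p_1=1$, we obtain $[W]=[W']$ in $\KV[\LL^{-1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) consists of Propositions \ref{prop:LE LF} and \ref{prop:BF LF}.

For part (2), assume $\mathbf{LE}$ or $\mathbf{LF}$. Corollary \ref{cor:stable} and Proposition \ref{prop:isometry} give a Hodge isometry $T(X)\simeq T(Y)$. Derived Torelli then gives $\mathbf{FM}$, and Theorem \ref{thm:fano}(3) gives $\mathbf{DF}$.

For part (3), general Pfaffian cubic fourfolds are rational \cite{BD85} and depend on $19$ moduli \cite{Has00}. They are all birational to one another, but by Theorem \ref{thm:finite} each is $\LL$-equivalent to only finitely many of the others.
\end{proof}

\end{document}
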